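# Backreacted anisotropic holographic superfluids with arbitrary $z$ and $\alpha$: threshold coupling and order of the phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Einstein-dilaton-$U(2)$ gauge theory with dynamical exponent $z\ge1$ and hyperscaling violation factor $\alpha\ge0$, keeping the full backreaction of the Yang-Mills field. The isotropic black brane has an instability toward the anisotropic phase only below a threshold strength of the backreaction. We find this threshold exactly for $z\ge4/3$ and for AdS$_5$, and bound its square within a factor $9/8$ in the remaining cases. We then derive the quartic Landau coefficient at arbitrary coupling in terms of the zero mode. For every $z$ and $\alpha$ we show that it is positive at weak backreaction and negative near the threshold. The onset of anisotropy therefore always changes from second order to first order. All results are analytic.

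## 1 Introduction

The AdS/CFT correspondence [1] describes superfluids by black branes that develop charged hair [2]. In the $p$-wave model [3] the hair is a spatial component of an $SU(2)$ gauge field, so the condensate also breaks rotational symmetry. In AdS$_5$ the probe limit has an exact zero mode at chemical potential $\mu_c=4$, and the transition is of second order [4]. The leading backreaction was computed in [5].

At finite backreaction the order of the transition has been studied numerically. Ammon, Erdmenger, Grass, Kerner and O'Bannon [6] found that it becomes first order when their ratio of gravitational to gauge coupling exceeds $0.365$. A second chemical potential was added in [7], where the zero-temperature instability is attributed to the Breitenlohner-Freedman (BF) bound of the AdS$_2$ throat.

Park, Park and Oh [8] extended the model to the charged black branes of [9], which approach

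$$ds^2=r^{2\alpha}\Big(-r^{2z}dt^2+\frac{dr^2}{r^2}+r^2d\vec x^{\,2}\Big).$$

They estimated $\mu_c$ in the probe limit and reported that the anisotropic phase is favoured only for $\alpha\lesssim3$. They left the backreaction as an open problem. Kim, Choi and Oh [10] later obtained its leading order for $z=1$ and special values of $\alpha$, where the transition stays second order.

In this note we treat the backreaction exactly for all $z\ge1$ and $\alpha\ge0$. Its strength at a horizon of radius $r_0$ is measured by $\delta$, and we define

$$\delta^2=\frac{\kappa_5^2}{g_{YM}^2}\,r_0^{2z-2},\qquad p=3(\alpha+1),\qquad N=p+z. \tag{1}$$

There are three results.

**(A) Threshold.** Among the isotropic branes with a given $\delta$, some are unstable to the vector order if and only if $\delta<\delta_*$, where

$$\delta_*^2=\frac{6(\alpha+1)}{q_*^2\,N(N-1)^2},\qquad \frac29\le q_*^2\le\frac14 . \tag{2}$$

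For $z\ge4/3$ we have $q_*^2=1/4$, which is the BF value. For $z=1$, $\alpha=0$ we have $q_*^2=2/9$, so the BF bound is not the threshold there.

**(B) Free energy.** At every critical point, the quartic Landau coefficient $u$ is given by formula (21) below.

**(C) Order of the transition.** For each $z$ and $\alpha$ there are $0<\delta_1\le\delta_2<\delta_*$ such that $u>0$ at the critical points with $\delta<\delta_1$, and $u<0$ at those with $\delta_2<\delta<\delta_*$. Between them lies a tricritical point, meaning a point where $u$ changes sign.

Result (C) is the main one. It derives analytically the change of order found in [6] and extends it to all these exponents.

Several ingredients are known. The expansion in the condensate amplitude is that of [4, 11]. General arguments that probe condensates lower the free energy are given for scalar order in [12]. The BF criterion, and the possibility of an instability that sets in outside the throat, are discussed in [13]. We also use the standard reduction to two-dimensional dilaton gravity [14].

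In Sec. 2 we set up the model. In Sec. 3 we locate the critical points and obtain (A). In Sec. 4 we compute the free energy and obtain (B) and (C). Sec. 5 is a summary.

## 2 Holographic Model

The action is that of [8],

$$S=\frac1{\kappa_5^2}\int d^5x\sqrt{-g}\Big[R-\frac12(\partial\phi)^2+V_0e^{\gamma\phi}-\frac{\kappa_5^2}{4g_U^2}e^{\lambda_U\phi}F^2-\frac{\kappa_5^2}{4g_{YM}^2}e^{\lambda_{YM}\phi}G^aG^a\Big],$$

where $F$ and $G^a$ are the $U(1)$ and $SU(2)$ field strengths. With $\zeta=\alpha+z-1$ and $\beta^2=2p\zeta$, the constants are

$$\beta\gamma=-2\alpha,\qquad\beta\lambda_{YM}=2\zeta,\qquad\beta\lambda_U=-2(2\alpha+3),\qquad V_0=k\equiv N(N-1).$$

The $U(1)$ charge is held at the value that supports the Lifshitz asymptotics. For $z=1$, $\alpha=0$ the dilaton and the $U(1)$ field are absent.

We write the static homogeneous ansatz as

$$ds^2=r^{2\alpha+z-p}e^{2\zeta s}\Big(-n\,dt^2+\frac{\ell^2dy^2}{n}\Big)+r^{2\alpha+2}\Big(e^{-4\chi}dx_1^2+e^{2\chi}(dx_2^2+dx_3^2)\Big),$$

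$$\phi=\beta(\ln r+s),\qquad B=g\,(a\,\tau^3dt+w\,\tau^1dx_1),\qquad g^2=\frac{2p\,g_{YM}^2}{\kappa_5^2}. \tag{3}$$

Here $B$ is the $SU(2)$ potential, and $r,n,\ell,s,\chi,a,w$ are functions of $y$.

Call the two prefactors in the metric $e^{2\Sigma}$ and $e^{2C}$. Up to a total derivative,

$$\sqrt{-g}\,R=\frac1\ell\Big[n'(r^p)'+n\big(2\Sigma'(r^p)'+6r^pC'^2-6r^p\chi'^2\big)\Big].$$

When the dilaton kinetic term is added, the terms in $r'^2$ and $r's'$ cancel. Eliminating the $U(1)$ field at fixed charge adds $-\ell N(z-1)r^ze^{2(N-1)s}$. We obtain $S=-(p/\kappa_5^2)\int d^4x\,dy\,\mathcal L$ with

$$\mathcal L=\frac1\ell\Big[-n'\Phi'-Za'^2+nKe^{\Theta}w'^2+nr^p\Big(\zeta s'^2+\frac6p\chi'^2\Big)\Big]-\ell\Big[Nr^zU(s)+\frac{g^2Ke^\Theta a^2w^2}{n}\Big], \tag{4}$$

where

$$\Phi=\frac{r^p}{p},\qquad Z=r^{N+p-2},\qquad K=r^{N+z-4},\qquad\Theta=2\zeta s+4\chi,$$

$$U=\frac{(N-1)e^{2(z-1)s}-(z-1)e^{2(N-1)s}}{p}=1-2(N-1)(z-1)s^2+\dots$$

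The fields $s$ and $\chi$ are sourced only by $w$, so they are of order $w^2$.

We set $\ell=1$ after varying. Define the local charge $Q=Za'$, the function $V(\Phi,Q)=Nr^z-Q^2/Z$, and

$$\mathcal T=K\Big(w'^2+\frac{g^2a^2w^2}{n^2}\Big),\qquad\rho=\frac{g^2Kaw^2}{n},\qquad J=K\Big(nw'^2-\frac{g^2a^2w^2}{n}\Big). \tag{5}$$

Subscripts $\Phi$ and $Q$ denote partial derivatives. Up to terms of order $w^4$, the equations are

$$\Phi''=-\mathcal T,\qquad Q'=\rho,\qquad a'=-\tfrac12V_Q,\qquad n''=V_\Phi-\frac{K_\Phi}{K}J, \tag{6}$$

together with the constraint $n'\Phi'=V+n\mathcal T$, which is preserved in $y$. The equation for $w$ is

$$(nKe^\Theta w')'+\frac{g^2Ke^\Theta a^2}{n}\,w=0. \tag{7}$$

At the horizon $y_0$ we require $n=a=0$ and regularity. The temperature is $T=n'(y_0)/4\pi$, and the entropy density is $4\pi p\,\Phi(y_0)/\kappa_5^2$. At infinity we require $\Phi'\to1$, $ga\to\mu$ and $w,s,\chi\to0$.

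Rescaling $(r,y,n,a,w)$ by $(r_0,r_0^p,r_0^N,r_0,r_0^{2-z})$ puts the horizon at $r=1$ and replaces $g$ by

$$\hat g=g\,r_0^{1-z}=\sqrt{2p}/\delta .$$

In these variables the isotropic brane has $\Phi=y$, constant $Q$, and

$$n=r^Nf,\qquad f=1-r^{-N}-\frac{Q^2}{N-2}\big(r^{-N}-r^{2-2N}\big),\qquad a=\frac{Q\,(1-r^{2-N})}{N-2}. \tag{8}$$

Its physical temperature and chemical potential are

$$4\pi T=r_0^z(N-Q^2),\qquad\mu=\frac{g\,r_0Q}{N-2}, \tag{9}$$

so $0<Q<\sqrt N$. The probe limit is $Q\to0$ at fixed $\hat gQ$.

## 3 Analytic approach to the critical points

### 3.1 Sturm-Liouville problem

The part of the action quadratic in $w$ is $\lambda[w]=\int J\,dy$. We call the brane unstable if this form takes negative values. Put $x=r^{2-N}$ and $\theta=2/(N-2)$, and note that $0<\theta\le1$ because $N\ge4$. Then

$$\frac{\lambda[w]}{N-2}=\int_0^1\Big[x^{-\theta(z-1)}f\,w_x^2-\frac{\hat g^2Q^2}{(N-2)^4}\,\frac{x^{\theta-2}(1-x)^2}{f}\,w^2\Big]dx, \tag{10}$$

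with $w=0$ at $x=0$.

For $Q^2<N$ this is a Sturm-Liouville problem for $\hat g^2$ with a simple lowest eigenvalue $g_c(Q)^2$. The zero mode $w_1$ is positive, is regular at the horizon, and falls off as $r^{-(N+2z-4)}$. We normalise it by $w_1(y_0)=1$.

Since $f$ decreases with $Q$, (10) gives $dg_c/dQ<0$. As $Q\to0$, the combination $g_cQ/(N-2)$ tends to the probe value $\mu_c$ studied in [8], so $g_c\to\infty$. At the other end we define

$$g_*=\lim_{Q\to\sqrt N}g_c(Q),\qquad q_*=\frac{g_*\sqrt N}{k}.$$

Unstable branes exist at a given $\hat g$ exactly when $\hat g>g_*$. This gives the expression for $\delta_*$ in (2), and it remains to find $q_*$.

### 3.2 The threshold coupling

For each trial function the Rayleigh quotient of (10) decreases to its value at $Q^2=N$. Hence $g_*^2$ is the infimum of the extremal quotient.

At $Q^2=N$ we have $f_x=-(1+\theta)(2+\theta)\,x^\theta(1-x)$ and $f(1)=0$. Therefore

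$$f=\frac{k}{(N-2)^2}(1-x)^2h,\qquad h=\int_0^12(1-\tau)\,[x+(1-x)\tau]^\theta\,d\tau .$$

Write $X=x^\theta$. By concavity $[x+(1-x)\tau]^\theta\ge(1-\tau)X+\tau$, so

$$h\ge\frac{1+2X}{3}, \tag{11}$$

with equality for $\theta=1$.

Let $q=\hat g\sqrt N/k$ and $W=X^{1-z}(1-x)^2h$. The extremal form is a positive multiple of $\int(Ww_x^2-q^2Xw^2/x^2h)\,dx$. For any constant $A$, completing the square as in the proof of Hardy's inequality rewrites this as

$$\int_0^1W\Big(w_x-\frac{A(1-x)}{xW}\,w\Big)^2dx+\int_0^1\big(Ah-A^2X^{z-1}-q^2X\big)\frac{w^2}{x^2h}\,dx. \tag{12}$$

We draw four conclusions.

- Take $A=1/3$ and $q^2=2/9$. By (11) the second integrand is non-negative. Thus $q_*^2\ge2/9$.
- Near $x=1$ the form approaches $\int[(1-x)^2w_x^2-q^2w^2]\,dx$. For $q^2>1/4$ this is negative on suitable functions supported arbitrarily close to $x=1$. Thus $q_*^2\le1/4$.
- Let $z\ge4/3$, and take $A=1/2$ and $q^2=1/4$. The second integrand is non-negative because $2+X\ge3X^{1/3}$. Thus $q_*^2=1/4$.
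- Let $z=1$ and $\alpha=0$, and take $A=1/3$ and $q^2=2/9$. The second integrand vanishes identically, and the first vanishes for

$$w=\frac{x}{(1-x)^{1/3}(1+2x)^{2/3}}. \tag{13}$$

This is an exact zero mode of the extremal Reissner-Nordström-AdS$_5$ brane. Both integrals in its Rayleigh quotient converge, and a cutoff near $x=1$ changes them arbitrarily little. Thus $q_*^2=2/9$.

This establishes (A). The coupling ratio of [6] is $\delta/\sqrt2$. In that normalisation the exact AdS$_5$ threshold is $\sqrt{3/8}\approx0.612$, whereas the BF bound gives $\sqrt{1/3}\approx0.577$.

### 3.3 The critical line

At fixed $\mu$, (9) shows that $r_0$ increases with $T$. Raising $T$ therefore lowers $Q$ and does not raise $\hat g$. So there is at most one critical temperature $T_c$, and at that temperature

$$\partial_T\lambda>0. \tag{14}$$

For $z=1$ the coupling $\delta$ is a constant of the theory, and $T_c>0$ exactly when $\delta<\delta_*$.

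For $z>1$ the condition $\hat g=g_c(Q)$ gives $r_0=(g/g_c)^{1/(z-1)}$. A single theory then realises every $Q\in(0,\sqrt N)$, and $\mu$ increases with $Q$. The unstable region is a dome over the interval

$$0<\mu<\mu_*=\frac{g\sqrt N}{N-2}\Big(\frac g{g_*}\Big)^{1/(z-1)}, \tag{15}$$

with $T_c\to0$ at both ends.

## 4 Free energy density

### 4.1 Solutions near the critical point

Fix a critical point and use the rescaled variables, so that $r_0=1$ and $g=g_c(Q)$. We expand $w=\varepsilon w_1+O(\varepsilon^3)$. From now on $\mathcal T$, $\rho$ and $J$ are evaluated on $w_1$, and integrals over $y$ run from $y_0$ to infinity.

The linear equation for $w_1$ gives $J=D'$, where $D=nKw_1w_1'$ vanishes at both ends.

**Second-order fields.** By (6), the $\varepsilon^2$ corrections to $\Phi$ and $Q$ are $\psi+c_1$ and $\sigma+c_2$. Here $c_1,c_2$ are constants and

$$\psi(y)=-\int_y^\infty(\tilde y-y)\,\mathcal T\,d\tilde y,\qquad\sigma(y)=-\int_y^\infty\rho\,d\tilde y. \tag{16}$$

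These functions fall off as $r^{-(N+3z-4)}$ and $r^{-(N+4z-4)}$. This is fast enough to remove all boundary terms at infinity in the integrations by parts below.

The corrections $n_2$ and $a_2$ obey

$$n_2''=V_{\Phi\Phi}(\psi+c_1)+V_{\Phi Q}(\sigma+c_2)-\frac{K_\Phi}{K}J,\qquad a_2'=-\tfrac12\big[V_{\Phi Q}(\psi+c_1)+V_{QQ}(\sigma+c_2)\big]. \tag{17}$$

We keep $y_0$, $T$ and $\mu$ fixed. Then $n_2=n_2'=a_2=0$ at $y_0$, and $a_2(\infty)=0$. The constraint, imposed at infinity, requires $n_2'-V_\Phi c_1-V_Qc_2\to0$. Integrating (17) turns the two conditions at infinity into $Mc=v$, with

$$M=\begin{pmatrix}Nz+(N+p-2)Q^2&-2Q\\-2Q&\frac2{N-2}\end{pmatrix},\qquad v=\int\begin{pmatrix}V_{\Phi\Phi}\psi+V_{\Phi Q}\sigma-K_\Phi J/K\\ V_{\Phi Q}\psi+V_{QQ}\sigma\end{pmatrix}dy. \tag{18}$$

The matrix $M$ is positive definite, since $\det M=2[Nz-(z-2)Q^2]/(N-2)>0$.

The remaining corrections follow from (4) and horizon regularity:

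$$nr^p\chi_2'=\frac p3D,\qquad\zeta(nr^ps_2')'-2k(z-1)r^zs_2=\zeta J. \tag{19}$$

**Solvability.** Multiply (7) by $w_1$ and integrate, allowing $T-T_c=O(\varepsilon^2)$. The result is $\lambda+2u\varepsilon^2=0$. Here $\lambda=(T-T_c)\,\partial_T\lambda$ is the form $\lambda[w_1]$ on the neighbouring isotropic brane, and

$$2u=\int\Big[(\psi+c_1)\frac{K_\Phi}KJ+n_2\mathcal T-2a_2\rho+(2\zeta s_2+4\chi_2)J\Big]dy. \tag{20}$$

Since $\mathcal T=-\psi''$ and $\rho=\sigma'$, we can replace $n_2\mathcal T-2a_2\rho$ by $-n_2''\psi+2a_2'\sigma$. We then insert (17) and (19). The terms containing $c$ sum to $-c\cdot v$, and we find

$$\boxed{\,u=I-\frac12\,v^TM^{-1}v-\frac{2p}3H-u_s\,} \tag{21}$$

where

$$I=\int\Big[\psi\frac{K_\Phi}KJ-\frac12V_{\Phi\Phi}\psi^2-V_{\Phi Q}\psi\sigma+\frac{\sigma^2}Z\Big]dy,\qquad H=\int\frac{D^2}{nr^p}\,dy,$$

$$u_s=\int\big[\zeta nr^ps_2'^2+2k(z-1)r^zs_2^2\big]dy=\zeta\int s_2'D\,dy .$$

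By Cauchy-Schwarz, $0\le u_s\le\zeta H$. For $z=1$, $u_s=\zeta H$. The last three terms of (21) are non-positive, so

$$u\le I-\frac{2p}3H. \tag{22}$$

**Free energy.** Vary the isotropic brane by constant shifts $d=(d_1,d_2)$ of $\Phi$ and $Q$. The two components of $Md$ are then the changes of $4\pi T$ and of $2a(\infty)$. The same integrations by parts show that $\lambda$ changes by $-\psi(y_0)(Md)_1-d\cdot v$. Using $v=Mc$, we get at fixed $\mu$

$$\partial_T\lambda=-4\pi\,[\psi(y_0)+c_1].$$

The entropy densities of the two phases therefore differ by $-(p/\kappa_5^2)\,\varepsilon^2\partial_T\lambda$. Integrating the first law at fixed $\mu$, we obtain to leading order, for $u\neq0$,

$$\varepsilon^2=\frac{\partial_T\lambda}{2u}(T_c-T),\qquad\Omega_{\rm aniso}-\Omega_{\rm iso}=-\frac p{\kappa_5^2}\,u\,\varepsilon^4, \tag{23}$$

where $\Omega$ is the grand-canonical free energy density. This establishes (B).

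By (14), the sign of $u$ decides the order of the onset. If $u>0$, the condensate grows continuously below $T_c$ and lowers the free energy. If $u<0$, the small condensate exists only above $T_c$ and raises the free energy. A continuous transition at $T_c$ is then impossible, which is the Landau criterion for a first-order transition.

### 4.2 Weak backreaction

Let $Q\to0$, so that $g=O(1/Q)$. The quantities $w_1$, $\psi$, $J$, $H$ and $\sigma/g$ have finite limits. The function $V_{\Phi Q}$ and the off-diagonal entries of $M$ are $O(Q)$. Since $\int dy/Z=1/(N-2)$, formula (21) becomes

$$u=\int\frac{(\sigma-\bar\sigma)^2}{Z}\,dy+O(1),\qquad\bar\sigma=(N-2)\int\frac\sigma Z\,dy. \tag{24}$$

The limit of $\sigma/g$ is strictly monotonic in $y$, so $u/g^2$ has a positive limit. This is the first half of (C).

In particular, in the probe limit the anisotropic phase is favoured just beyond $\mu_c$ for every $z$ and $\alpha$. The sign change reported in [8] near $\alpha\approx3$ does not occur. The amplitude used there was $10^{-5}$ and the difference (23) is quartic in it, so loss of numerical precision is a likely cause.

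As a check, take $z=1$, $\alpha=0$, with the normalisation $w_1=x/(1+x)^2$. Then

$$\frac\sigma g=\frac2{3(1+x)^3}-\frac1{2(1+x)^4}-\frac16,\qquad\frac u{g^2}=\frac{71}{107520},\qquad\partial_\mu\lambda=-\frac18 .$$

Hence $\mu=4+\frac{71}{6720}(g\varepsilon)^2$, in agreement with [4, 10].

### 4.3 Strong backreaction

Now let $Q^2\to N$ along the critical line. Put

$$\eta=\frac{N-Q^2}{2k},\qquad y-y_0=\eta\xi,\qquad\xi_+=\xi+2,\qquad b=\frac\xi{\xi_+},\qquad q=q_* .$$

Up to relative errors $O(\eta+\eta\xi)$, we have $n=k\eta^2\xi\xi_+$, $a=\sqrt N\eta\xi$ and $K=1$. On bounded intervals of $\xi$, the zero mode and its $\xi$-derivative therefore converge to those of the solution of

$$(\xi\xi_+w')'+q^2b\,w=0,\qquad w(0)=1. \tag{25}$$

From here on primes denote $\xi$-derivatives, and $\langle\,\cdot\,\rangle=\int_0^\infty d\xi$.

**The throat mode.** Define $\Delta\le1/2$ by $\Delta(1-\Delta)=q^2$. Result (A) gives $\Delta\ge1/3$. The function $m=-\xi_+w'/w$ satisfies

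$$\xi m'=b\,(q^2+m^2)-m,\qquad m(0)=0.$$

For $\xi>0$ the right side is positive at $m=0$ and negative at $m=\Delta$. As $b\to1$ it tends to $(\Delta-m)(1-\Delta-m)$. Hence

$$0\le m<\Delta\le\tfrac12,\qquad m\to\Delta\quad(\xi\to\infty). \tag{26}$$

Thus $w=\xi^{-\Delta+o(1)}$ with $\Delta>1/4$. This makes the integrals below converge and their boundary terms vanish.

**Uniform bounds.** We must show that the throat dominates (22). At finite $\eta$, the function $\tilde m=-nK\,\partial_yw_1/(k\eta\xi\,w_1)$ obeys

$$\xi\tilde m'=\frac{g^2Ka^2}{kn}+\frac{k\eta^2\xi^2}{nK}\,\tilde m^2-\tilde m,$$

and $\tilde m\to m$ at fixed $\xi$. Choose $\xi_1$ large and $R_1$ small, both independent of $\eta$. For small $\eta$, the two coefficients are then as close as we wish to $q^2$ and $1$ on $\xi_1\le\xi\le R_1/\eta$.

At $\tilde m=0.3$ the right side is positive, because $2/9+0.09>0.3$. By (26), $\tilde m(\xi_1)>0.3$. So $\tilde m>0.3$ on the whole interval, and we may arrange that $-\xi w_1'/w_1\ge0.28$ there. Integrating this inequality, and then the equation for $w_1$ from the horizon, gives

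$$w_1=O\big((1+\xi)^{-0.28}\big),\qquad w_1'=O\big((1+\xi)^{-1.28}\big)\qquad(\xi\le R_1/\eta).$$

For $y-y_0\ge R_1$, $w_1$ is a multiple of the normalised decaying solution, which depends continuously on $\eta$ down to $\eta=0$. Matching at $R_1$ shows that the multiple is $O(\eta^{0.28})$.

It follows that $\psi$, $\sigma$ and $J$ are $O((1+\xi)^{-0.56})$ in the inner region. The integrands of $I$ and $H$ there are $O((1+\xi)^{-1.12})$, which is integrable. The outer region contributes $O(\eta^{1.12})=o(\eta)$. Dominated convergence therefore applies to $I/\eta$ and $H/\eta$.

**The limit.** Define

$$P=\int_\xi^\infty(\tilde\xi-\xi)\frac{(m^2+q^2)w^2}{\tilde\xi_+^2}\,d\tilde\xi,\qquad Y=q^2\int_\xi^\infty\frac{w^2}{\tilde\xi_+}\,d\tilde\xi,\qquad E=\xi\xi_+ww'=-\xi mw^2,$$

$$\mathcal B=\Big\langle\frac{E^2}{\xi\xi_+}\Big\rangle=\langle b\,m^2w^4\rangle>0 .$$

Then $\psi\to-P$, $\sigma\to-kY/\sqrt N$, $J\to kE'$ and $H/k\eta\to\mathcal B$, where $E'=b\,(m^2-q^2)w^2$. At the extremal horizon,

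$$\frac{K_\Phi}K=N+z-4,\qquad V_{\Phi\Phi}=-2k(3p-2),\qquad V_{\Phi Q}=2\sqrt N(N+p-2).$$

Hence

$$\frac I{k\eta}\to\big\langle-(N+z-4)PE'+(3p-2)P^2-2(N+p-2)PY+(N-1)Y^2\big\rangle .$$

With $N=p+z$ and $L=Y-P$, this limit equals $(z-1)I_1+I_2$, where

$$I_1=\big\langle Y^2-2P(Y+E')\big\rangle,\qquad I_2=\big\langle-(p-2)PE'-2(p-1)PL+pL^2\big\rangle. \tag{27}$$

### 4.4 The sign of the quartic coefficient

We bound $I_1$ and $I_2$ in terms of $\mathcal B$, using only (25), (26) and $q^2\le1/4$.

**Integral estimates.** Multiplying (25) by $w^3$ and integrating gives

$$q^2\langle bw^4\rangle=3\mathcal B. \tag{28}$$

The left side equals $-\langle\xi w^2Y'\rangle=\langle Y(\xi w^2)'\rangle$. Also,

$$\big\langle[(\xi w^2)']^2\big\rangle=\big\langle\xi^2[(w^2)']^2\big\rangle=4\langle b^2m^2w^4\rangle\le4\mathcal B .$$

Cauchy-Schwarz then gives $\langle Y^2\rangle\ge9\mathcal B/4$. In the other direction, $\langle Y^2\rangle=2q^2\langle bw^2Y\rangle$ gives $\langle Y^2\rangle\le4q^4\langle bw^4\rangle=12q^2\mathcal B$. A third use of Cauchy-Schwarz with (28) bounds $-\langle YE'\rangle=q^2\langle bmw^4\rangle$ by $\sqrt3\,q\mathcal B$. Altogether,

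$$\frac94\mathcal B\le\langle Y^2\rangle\le3\mathcal B,\qquad-\langle YE'\rangle\le\frac{\sqrt3}2\mathcal B. \tag{29}$$

**Pointwise estimates.** We have

$$-P'=\int_\xi^\infty(m^2+q^2)\frac{w^2}{\tilde\xi_+^2}\,d\tilde\xi,\qquad-Y'=\int_\xi^\infty q^2(1+2m)\frac{w^2}{\tilde\xi_+^2}\,d\tilde\xi .$$

Since $m\le\Delta\le2q^2$, the first integrand is at most the second. Let $c_0=2\sqrt2-2$, so that $c_0^2/4=1-c_0$. Then

$$m^2+q^2-c_0q^2(1+2m)=(m-c_0q^2)^2+q^2(1-c_0-c_0^2q^2)\ge0 .$$

Moreover, $2m\le1$ implies $Y\ge q^2w^2\ge-E'$. Therefore

$$c_0Y\le P\le Y,\qquad Y+E'\ge0. \tag{30}$$

**The bound on $I_1$.** By (30) and then (29),

$$I_1\le-(2c_0-1)\langle Y^2\rangle-2c_0\langle YE'\rangle\le\Big[\sqrt3\,c_0-\frac94(2c_0-1)\Big]\mathcal B<0, \tag{31}$$

because $\sqrt3\,c_0<1.44$ and $\frac94(2c_0-1)>1.47$.

**The bound on $I_2$.** Equation (25) implies

$$(\xi^2\xi_+^2P'')'=\big[(\xi\xi_+w')^2+q^2\xi^2w^2\big]'=2q^2\xi w^2=-2\xi\xi_+Y'.$$

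This says that $(\xi\xi_+P')'+2L$ has zero derivative. It vanishes at infinity, so it vanishes everywhere. Hence

$$2\langle PL\rangle=\langle\xi\xi_+P'^2\rangle\equiv\mathcal G,\qquad-\langle PE'\rangle=\langle P'E\rangle\le\sqrt{\mathcal G\mathcal B}.$$

By (29) and (30), $\langle L^2\rangle\le3(1-c_0)^2\mathcal B<0.09\,\mathcal B$. Maximising over $\mathcal G$, and using $p\ge3$, we get

$$I_2\le(p-2)\sqrt{\mathcal G\mathcal B}-(p-1)\mathcal G+0.09\,p\mathcal B\le\Big[\frac{(p-2)^2}{4(p-1)}+0.09\,p\Big]\mathcal B\le0.34\,p\mathcal B. \tag{32}$$

**Conclusion.** Inserting (31) and (32) into (22), we obtain for all $z\ge1$ and $\alpha\ge0$

$$\limsup_{\eta\to0}\frac u{k\eta}\le\Big(0.34-\frac23\Big)p\,\mathcal B<0. \tag{33}$$

So $u<0$ near the zero-temperature end of the critical line. The term that secures this sign is $-2pH/3$, which comes from the anisotropy $\chi$ of the metric.

The coefficient $u$ is continuous in $Q$, and $\delta=\sqrt{2p}/g_c(Q)$ increases from $0$ to $\delta_*$ along the critical line. Together with Sec. 4.2, this establishes (C).

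## 5 Summary

We have determined how the anisotropic phase of Einstein-dilaton-$U(2)$ theory sets in at finite Yang-Mills coupling, for all $z\ge1$ and $\alpha\ge0$. The onset is of second order at weak backreaction and of first order near the threshold (2). For $z=1$ these two regimes belong to different theories. For $z>1$ every theory contains both, since the dome (15) has a second-order onset at small $\mu$ and a first-order onset near $\mu_*$.

Large exponents do suppress the instability, but through the backreaction. Equation (2) gives $\delta_*<3/(3\alpha+z+2)$. At any fixed $\delta>0$, the isotropic brane is therefore linearly stable against the vector order once $3\alpha+z+2\ge3/\delta$.

Our statements concern the homogeneous ansatz (3) and the branch of solutions that leaves the critical line, treated order by order in its amplitude. We have not constructed the large-amplitude solutions. We therefore do not locate the first-order line, which may extend beyond $\delta_*$, or exclude a distant branch that pre-empts the continuous onset. We have also not shown that $u$ has only one zero. Locating its zeros requires only the linear problems (10) and (19) and the integrals in (21).

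## References

[1] O. Aharony, S. S. Gubser, J. Maldacena, H. Ooguri and Y. Oz, arXiv:hep-th/9905111.

[2] S. S. Gubser, arXiv:0801.2977; S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, arXiv:0803.3295.

[3] S. S. Gubser, arXiv:0803.3483; S. S. Gubser and S. S. Pufu, arXiv:0805.2960.

[4] P. Basu, J. He, A. Mukherjee and H.-H. Shieh, arXiv:0810.3970; C. P. Herzog and S. S. Pufu, arXiv:0902.0409.

[5] P. Basu and J.-H. Oh, arXiv:1109.4592.

[6] M. Ammon, J. Erdmenger, V. Grass, P. Kerner and A. O'Bannon, arXiv:0912.3515.

[7] J. Erdmenger, V. Grass, P. Kerner and T. H. Ngo, arXiv:1103.4145.

[8] M. Park, J. Park and J.-H. Oh, arXiv:1609.08241.

[9] M. Alishahiha, E. Ó Colgáin and H. Yavartanoo, arXiv:1209.3946.

[10] G. Kim, Y. S. Choi and J.-H. Oh, arXiv:2504.13635.

[11] C. P. Herzog, arXiv:1003.3278; M. Natsuume, arXiv:2407.13956.

[12] P. Basu, F. Nogueira, M. Rozali, J. B. Stang and M. Van Raamsdonk, arXiv:1101.4042, Appendix A.1; S. Yu, arXiv:2610.40371, Sec. 3.2.

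[13] S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, arXiv:0810.1563; N. Iqbal, H. Liu and M. Mezei, arXiv:1108.0425.

[14] D. Grumiller, W. Kummer and D. V. Vassilevich, arXiv:hep-th/0204253.
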